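\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{coro}[lema]{Corollary}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}
\theoremstyle{definition}
\newtheorem{ej}[lema]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\YY}{\mathbf{Y}}

\begin{document}

\title[Solvable laws with probability one]{Solvable laws that hold with probability one, cones and colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amir, Blachar, Gerasimova and Kozma asked whether a law which holds with probability one along a random walk must hold in the whole group. We answer this question for the laws which define solvability. The answer is positive for the metabelian law. For each $k\ge 3$ we construct a finitely generated solvable group in which the law of derived length $k$ holds with probability one, although it fails in every subgroup of finite index. The group is defined by a coloring of the center of a free nilpotent group.
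\end{abstract}

\maketitle

\section{Content}

Let $G$ be a finitely generated group and let $w$ be a word in $m$ letters. Run $m$ independent random walks in $G$ for $n$ steps and evaluate $w$ at their endpoints. We say that $w$ \textit{holds with probability one} if the probability of obtaining the identity tends to $1$ as $n\to\infty$. Amir, Blachar, Gerasimova and Kozma asked whether this forces $w$ to be a law of $G$ \cite[Question 13.3]{ABGK}. Their question arose from the metabelian law. The counterexamples found in \cite{GG,GGO} concern instead power laws of large exponent, in groups which are far from solvable. Here we settle the question for each of the derived words $\delta_k$, and also for the class of solvable groups.

We prove that a group in which the metabelian law $\delta_2$ holds with probability one is metabelian (Theorem \ref{metab}). This is the last derived length with that property. For every $k\ge 3$ there is a finitely generated torsion-free solvable group in which $\delta_k$ holds with probability one, for every symmetric random walk with finite generating support, while all its subgroups of finite index have derived length $k+1$ (Corollary \ref{derived}). More generally, we obtain a counterexample for the law ``the verbal subgroup $v(G)$ is metabelian'' whenever $v$ is an outer commutator word other than a single letter (Theorem \ref{main}).

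The positive result follows from one commutator identity, and most of the article is devoted to the counterexamples. They rest on the following observation. In a free nilpotent group of large rank, the central values of a fixed word lie in an algebraic cone of small dimension, and a random value is far from all the other lattice points of that cone. We can therefore paint the center so that the colors around a random value repeat the colors around the origin. This coloring defines a central extension of a wreath product, in which the contributions to a random value of the law cancel in sets of four.

\section{Background on probabilistic laws}

If more than $\frac58$ of the pairs of elements of a finite group commute, then the group is abelian \cite{Gus}. Delizia, Jezernik, Moravec and Nicotera \cite{DJMN} proved that there is a similar gap for the metabelian law: the probability that it holds in a finite group is either $1$ or at most an absolute constant smaller than $1$. Not every word has a gap. It was shown recently that $x^n$ has none when $n$ is not square-free \cite{Gap}.

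In an infinite group the elements have to be sampled by a sequence of measures. Antol\'in, Martino and Ventura \cite{AMV} studied the commuting probability using balls in a Cayley graph. Tointon \cite{Toi} worked with a class of sequences which includes random walks, and extended the $\frac58$ theorem to that setting. Martino, Tointon, Valiunas and Ventura \cite{MTVV} treated the nilpotent laws.

The metabelian law behaves differently. Amir, Blachar, Gerasimova and Kozma proved that for each $\varepsilon>0$ there is a random walk in the wreath product $F_2\wr\Z^5$ for which this law holds with probability at least $1-\varepsilon$ \cite[Theorem 6.3]{ABGK}. This group contains a nonabelian free subgroup. The walk changes with $\varepsilon$, and they asked what happens when the probability is exactly one. Goffer and Greenfeld \cite{GG} constructed a group without laws in which a power law of large exponent holds with probability one. Further examples were given by Goffer, Greenfeld and Olshanskii \cite{GGO}. Both articles use small cancellation theory. They do not decide the question for the metabelian law, for the other solvable laws, or for solvable groups.

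Several ideas in our proofs have appeared before. Recovering a law from its translates is a standard device for generic equations, see for instance \cite{JW}. Central extensions of a wreath product defined by an invariant bilinear form go back to P. Hall \cite{Hal1}. The scarcity of intersections between independent paths in dimension at least five was applied to probabilistic laws in \cite{ABGK}. Colorings of a lattice were used in \cite{Bar} to define invariants which vanish on prescribed word values.

We fix some notation. We write $[x,y]=xyx^{-1}y^{-1}$ and ${}^ax=axa^{-1}$, and $\gamma_j(G)$ is the $j$th term of the lower central series. A letter is an \textit{outer commutator word} of weight $1$. If $v',v''$ are outer commutator words in disjoint sets of letters, then $[v',v'']$ is one too, and its weight is the sum of their weights. The derived words are defined by $\delta_0=x_1$ and by letting $\delta_{k+1}$ be the commutator of two copies of $\delta_k$ in disjoint letters. Thus $\delta_k$ is a law of $G$ exactly when $G$ is solvable of derived length at most $k$.

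A \textit{step distribution} on $G$ is a symmetric probability measure $\mu$ whose support is finite and generates $G$. It is \textit{lazy} if $\mu(1)>0$. For a word $w$ in $m$ letters we put
$$P_n(w)=\Pr\big(w(X_1(n),\ldots,X_m(n))=1\big),$$
where the $X_i$ are independent random walks which start at $1$ and have step distribution $\mu$.

\section{The metabelian law}

The point of the next identity is that its left side does not depend on $x$ and $y$.

\begin{lema}\label{four}
For any elements $a,b,x,y$ of a group,
$$[a,b]=[{}^ax,{}^a(by)]^{-1}\,[ax,by]\,[{}^b(ax),{}^by]^{-1}\,[{}^{ba}x,{}^{ba}y].$$
\end{lema}
\begin{proof}
From $[ax,y]={}^a[x,y]\,[a,y]$ we get $[a,y]=[{}^ax,{}^ay]^{-1}[ax,y]$. From $[a,by]=[a,b]\,{}^b[a,y]$ we get $[a,b]=[a,by]\,({}^b[a,y])^{-1}$. Now apply the formula for $[a,y]$ to both factors.
\end{proof}

\begin{teo}\label{metab}
Let $\mu$ be a lazy step distribution on a group $G$. If $\limsup\limits_{n\to\infty}P_n(\delta_2)=1$, then $G$ is metabelian.
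\end{teo}
\begin{proof}
Suppose that $[a,b]$ and $[a',b']$ do not commute. Given $x_1,\ldots,x_4\in G$, expand $[a,b]$ by Lemma \ref{four} with $(x,y)=(x_1,x_2)$, and expand $[a',b']$ with $(x,y)=(x_3,x_4)$. Some factor of the first product does not commute with some factor of the second. Hence there are sixteen expressions
$$\delta_2(s_1x_1t_1,\,s_2x_2t_2,\,s_3x_3t_3,\,s_4x_4t_4),$$
with constants $s_i,t_i$ in a fixed finite set $S$, such that for every quadruple $(x_1,\ldots,x_4)$ at least one of them is non-trivial.

Since $\mu$ is lazy, there exist $r\ge1$ and $\eta>0$ with $\mu^{*r}(s)\ge\eta$ for all $s\in S$. For $s,t\in S$, the distribution of $sX_i(n)t$ is then bounded pointwise by $\eta^{-2}\mu^{*(n+2r)}$. So, when $x_i=X_i(n)$, each of the sixteen expressions is non-trivial with probability at most $\eta^{-8}(1-P_{n+2r}(\delta_2))$. These probabilities add up to at least $1$. Therefore $P_{n+2r}(\delta_2)\le1-\eta^8/16$ for every $n$.
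\end{proof}

The same proof, with four expressions instead of sixteen, gives the known result for $\delta_1$.

\section{Words in a free nilpotent group and their cones}\label{cones}

From now on we fix integers $c\ge2$ and $m=4c$, and an integer $d\ge m$ so large that
\begin{equation}\label{rank}
\binom dc>md.
\end{equation}
Let $F$ be the free group on $x_1,\ldots,x_m$, and let $\Gamma$ be the free nilpotent group of class $c$ on generators $t_1,\ldots,t_d$. It is torsion-free. The image of $\gamma\in\Gamma$ in the abelianization $\Z^d$ is denoted by $\overline\gamma$.

We recall the Magnus--Witt theorem \cite[Section 5.7]{MKS}: the lower central factors of a free group form a free Lie ring. Thus, for $j\le c$, the factor $\gamma_j(\Gamma)/\gamma_{j+1}(\Gamma)$ is the component $L_j(\Z^d)$ of degree $j$ of the free Lie ring on $\Z^d$. In particular the central subgroup
$$\Lambda=\gamma_c(\Gamma)$$
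is a discrete and Zariski dense subgroup of the vector space $L=L_c(\C^d)\subseteq(\C^d)^{\otimes c}$. We often write $\Lambda$ additively, and we fix a norm $|\cdot|$ on $L$.

A word $h\in\gamma_j(F)\smallsetminus\gamma_{j+1}(F)$, with $j\le c$, has as its leading term a non-zero Lie polynomial $Q_h$ which is homogeneous of degree $j$. For $g_1,\ldots,g_m\in\Gamma$, the element $h(g_1,\ldots,g_m)$ lies in $\gamma_j(\Gamma)$ and its class in $L_j(\Z^d)$ is $Q_h(\overline g_1,\ldots,\overline g_m)$. Since $d\ge m$, the polynomial map $Q_h:(\C^d)^m\to L_j(\C^d)$ is not zero. When $j=c$, we call the Zariski closure $V_h\subseteq L$ of its image the \textit{cone} of $h$. It is irreducible, has dimension at most $md$, and is invariant under scalars and under $GL_d(\C)$.

\begin{ej}
Let $c=2$. Then $m=8$, we can take $d=18$, and $L$ is the space of skew-symmetric $18\times18$ matrices, of dimension $153$. The cone of $[x_1,x_2]$ consists of the matrices of rank at most $2$, and the cone of $[x_1,x_2][x_3,x_4]$ consists of those of rank at most $4$. So one cone may well be contained in another.
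\end{ej}

\begin{lema}\label{translate}
Let $h\in\gamma_c(F)\smallsetminus\gamma_{c+1}(F)$. If $b\in L$ is not zero, then $V_h+b\nsubseteq V_h$. In particular $V_h\neq L$.
\end{lema}
\begin{proof}
The set $B=\{b\in L: V_h+b\subseteq V_h\}$ is closed under addition and Zariski closed. It contains the positive integer multiples of each of its elements, and therefore all their complex multiples. Thus $B$ is a subspace, and it is invariant under $GL_d(\C)$. As $0\in V_h$, we have $B\subseteq V_h$, so $\dim B\le md$.

An irreducible $GL_d(\C)$-submodule of $(\C^d)^{\otimes c}$ is the Schur module of a partition of $c$. The multiplicity in it of the weight $(1,\ldots,1,0,\ldots,0)$, with $c$ ones, is the number of standard tableaux of that shape, which is positive \cite[Lectures 6 and 15]{FH}. This weight has $\binom dc$ permutations. Hence every non-zero submodule has dimension at least $\binom dc$, and $B=0$ by (\ref{rank}).
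\end{proof}

Consider now a step distribution on $\Gamma$ and $m$ independent random walks $Y_1,\ldots,Y_m$. We write $\YY_n=(Y_1(n),\ldots,Y_m(n))$, and we let $\xi_n\in(\Z^d)^m$ be the abelianization of this tuple. The induced walk in $\Z^d$ has mean zero and non-singular covariance. By the central limit theorem, $\xi_n/\sqrt n$ converges in distribution to a Gaussian vector $\zeta$ which has a density on $(\R^d)^m$. We say that a sequence of events occurs \textit{with high probability} if their probabilities tend to $1$.

\begin{lema}\label{poly}
If $Q:(\C^d)^m\to\C$ is a non-zero polynomial, then $Q(\zeta)\neq0$ almost surely, and $Q(\xi_n)\ne0$ with high probability.
\end{lema}
\begin{proof}
The real zeros of a non-zero polynomial form a set of Lebesgue measure zero. This gives the first assertion. Let $e$ be the degree of $Q$ and $Q_e$ its homogeneous part of degree $e$. Then $n^{-e/2}Q(\xi_n)$ converges in distribution to $Q_e(\zeta)$. Since $\{0\}$ is closed, $\limsup\Pr(Q(\xi_n)=0)\le\Pr(Q_e(\zeta)=0)=0$.
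\end{proof}

\begin{lema}\label{escape}
Let $h\in F\smallsetminus\gamma_c(F)$ and $\tau\in\Gamma$. Then $h(\YY_n)\notin\tau\Lambda$ with high probability.
\end{lema}
\begin{proof}
We have $h\in\gamma_j(F)\smallsetminus\gamma_{j+1}(F)$ for some $j<c$, and $\Lambda\leqslant\gamma_{j+1}(\Gamma)$. If $h(\YY_n)\in\tau\Lambda$, then $\tau\in\gamma_j(\Gamma)$ and $Q_h(\xi_n)$ equals the class of $\tau$ in $L_j(\Z^d)$. Some coordinate of $Q_h$ is a non-constant polynomial, so Lemma \ref{poly} applies.
\end{proof}

\section{Coloring the center}

A \textit{coloring} of $\Lambda$ is a function $\psi:\Lambda\to\{0,1\}$. We think of the points with value $1$ as black and of the others as white. We need a coloring which is locally invariant under translation by random word values, and which nevertheless has very isolated black points.

\begin{prop}\label{coloring}
Let $W$ be a finite subset of $\gamma_c(F)$. There is a coloring $\psi$ of $\Lambda$ with the following properties.

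(i) For every step distribution on $\Gamma$, every $h\in W$ and every $a\in\Lambda$, we have $\psi(a+h(\YY_n))=\psi(a)$ with high probability.

(ii) For every $j\ge1$ there is a black point $A_j\in j!\,\Lambda$ such that all the other points within distance $j$ of $A_j$ are white, and all the points within distance $j$ of $-A_j$ are white.
\end{prop}
\begin{proof}
Words in $\gamma_{c+1}(F)$ are laws of $\Gamma$, so they impose no condition. Let $V_1,\ldots,V_q$ be the distinct cones of the remaining words of $W$, listed so that their dimensions do not decrease. Since the cones are irreducible, $V_i\nsubseteq V_l$ when $l<i$.

Step 1: Balls and roots. For each $i$ and each non-zero $\omega\in V_i\cap\Lambda$, define
$$\rho_i(\omega)=\min\Big\{\tfrac12\dist\big(\omega,(V_i\cap\Lambda)\smallsetminus\{\omega\}\big),\ \sqrt{|\omega|}\Big\}$$
and $B_i(\omega)=\{A\in\Lambda:|A-\omega|<\rho_i(\omega)\}$. For a fixed $i$ these balls are pairwise disjoint. Since $0\in V_i$, we have $\rho_i(\omega)\le|\omega|/2$. Thus every $A\in B_i(\omega)$ satisfies $|A|>|\omega|/2$, and so
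\begin{equation}\label{near}
|A-\omega|<|A|,\qquad \dist(A,V_i)<\sqrt{2|A|}.
\end{equation}

A point of $\Lambda$ which lies in none of the balls will be called a \textit{root}. If $A$ is not a root, take the smallest $i$ for which $A$ lies in some ball $B_i(\omega)$, and call $A-\omega$ the \textit{parent} of $A$. By (\ref{near}), the parent has smaller norm than $A$. Since $\Lambda$ is discrete, by taking parents repeatedly we reach a root. We will choose the colors of the roots in Step 3. Every other point receives the color of its parent.

Step 2: Property (i) holds for any colors of the roots. Let $h\in W$ have cone $V_i$, let $a\in\Lambda$, and put $\omega_n=h(\YY_n)=Q_h(\xi_n)\in V_i\cap\Lambda$. We show that with high probability the parent of $a+\omega_n$ is $a$.

The vectors $n^{-c/2}\omega_n$ converge in distribution to $Q_h(\zeta)$, which is almost surely non-zero. So $|\omega_n|\to\infty$ in probability. Let $b\in\Lambda$ be non-zero. By Lemma \ref{translate}, some polynomial $R$ vanishes on $V_i$ and not on all of $V_i+b$. The image of $Q_h$ is Zariski dense in $V_i$, so the polynomial $y\mapsto R(Q_h(y)+b)$ is not zero. By Lemma \ref{poly}, $\omega_n+b\notin V_i$ with high probability. As there are only finitely many $b\in\Lambda$ of bounded norm, we conclude that $\rho_i(\omega_n)\to\infty$ in probability. Hence $a+\omega_n\in B_i(\omega_n)$ with high probability.

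It remains to exclude the balls of index $l<i$. Since $V_i\nsubseteq V_l$, Lemma \ref{poly} shows that $Q_h(\zeta)\notin V_l$ almost surely. As $V_l$ is closed and invariant under scalars, $n^{-c/2}\dist(a+\omega_n,V_l)$ converges in distribution to $\dist(Q_h(\zeta),V_l)$, which is almost surely positive. On the other hand, $n^{-c/2}\sqrt{2|a+\omega_n|}$ tends to $0$ in probability. By (\ref{near}), with high probability $a+\omega_n$ lies in no ball of index $l$.

Step 3: The black roots. The cones are proper subvarieties of $L$, so there exists a non-zero $b\in\Lambda$ outside all of them. The distance from $\pm sb$ to each cone grows linearly with $s$. By (\ref{near}), for a given $j$ and all large integers $s$, every point of $\Lambda$ within distance $j$ of $sb$ or of $-sb$ is a root. Put $s_0=0$, and choose inductively a multiple $s_j$ of $j!$ which has this property and satisfies $(s_j-s_{j-1})|b|>j$. Paint the roots $A_j=s_jb$, $j\ge1$, with black, and all the other roots with white. Then (ii) holds.
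\end{proof}

Note that the coloring does not depend on the step distribution.

\section{Solvable laws of derived length at least three}

Let $v$ be an outer commutator word of weight $c\ge2$. Let $v_1,v_2,v_3,v_4\in\gamma_c(F)$ be copies of $v$ in four consecutive blocks of $c$ letters, with $x_1$ the leftmost letter of $v_1$, and put
$$w=[[v_1,v_2],[v_3,v_4]].$$

\begin{teo}\label{main}
There is a finitely generated torsion-free solvable group $G$ such that $P_n(w)\to1$ for every step distribution on $G$, and such that $w$ is not a law of any subgroup of finite index of $G$. Moreover, all the values of $w$ in $G$ are central.
\end{teo}

We first choose the coloring. Let $\partial_i:F\to\Z F$ be the Fox derivative \cite{Fox}, determined by $\partial_i(gh)=\partial_ig+g\,\partial_ih$, $\partial_ix_i=1$ and $\partial_ix_l=0$ for $l\neq i$.

\begin{lema}\label{fox}
Let $u$ be an outer commutator word. Every $p\in\supp(\partial_iu)$ is a word in the letters of $u$ in which $x_i$ has total exponent zero.
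\end{lema}
\begin{proof}
This is clear for a letter. If $u=[u',u'']$, then
$$\partial_iu=(1-u'u''u'^{-1})\,\partial_iu'+(u'-u)\,\partial_iu''.$$
If $x_i$ occurs in $u'$, the second summand vanishes and $x_i$ has total exponent zero in $u'u''u'^{-1}$. Otherwise the first summand vanishes and $x_i$ has total exponent zero in $u'$ and in $u$. The result follows by induction.
\end{proof}

Let $D\subseteq F$ be the union of the supports of all the $\partial_iv_r$. Let $W$ be the set of those words
$$p^{-1}p'\,v_l^{-\epsilon}\,v_{l'}^{\epsilon'}\qquad(p,p'\in D,\quad 1\le l,l'\le4,\quad\epsilon,\epsilon'\in\{0,1\})$$
which belong to $\gamma_c(F)$. Let $\psi$ be the coloring given by Proposition \ref{coloring} for this finite set, and extend it to $\Gamma$ by putting $\psi=0$ outside $\Lambda$. It defines a bilinear form on the group ring $\Z\Gamma$,
$$\beta(f,f')=\sum_{\gamma,\gamma'\in\Gamma}f(\gamma)f'(\gamma')\,\psi(\gamma^{-1}\gamma'),$$
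where $f(\gamma)$ is the coefficient of $\gamma$ in $f$. Clearly $\beta(\gamma f,\gamma f')=\beta(f,f')$ for $\gamma\in\Gamma$. It follows that $G=\Z\times\Z\Gamma\times\Gamma$ is a group with the product
$$(z,f,\gamma)(z',f',\gamma')=\big(z+z'+\beta(f,\gamma f'),\ f+\gamma f',\ \gamma\gamma'\big).$$
This is a central extension of the wreath product $\Z\wr\Gamma$ by $\Z$, so it is finitely generated, torsion-free and solvable. We identify $\Gamma$ with the subgroup of triples $(0,0,\gamma)$.

For $g\in G$, denote its second coordinate by $f_g$ and its third by $\widehat g$. Then $f_{gh}=f_g+\widehat gf_h$. Consequently, for $u\in F$ and $g_1,\ldots,g_m\in G$,
\begin{equation}\label{chain}
f_{u(g_1,\ldots,g_m)}=\sum_{i=1}^m(\partial_iu)(\widehat g_1,\ldots,\widehat g_m)\,f_{g_i}.
\end{equation}
We need two formulas for commutators. If $\widehat g,\widehat h\in\Lambda$, then $[g,h]$ has trivial third coordinate and
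\begin{equation}\label{first}
f_{[g,h]}=(1-\widehat h)f_g-(1-\widehat g)f_h.
\end{equation}
If $\widehat g=\widehat h=1$, then
\begin{equation}\label{second}
[g,h]=\big(\beta(f_g,f_h)-\beta(f_h,f_g),\,0,\,1\big).
\end{equation}
Since the values of $v$ in $\Gamma$ lie in $\Lambda$, these formulas show that the values of $w$ in $G$ are central. The next two propositions complete the proof of Theorem \ref{main}.

\begin{prop}\label{almost}
For every step distribution $\mu$ on $G$, we have $P_n(w)\to1$.
\end{prop}
\begin{proof}
Let $X_1,\ldots,X_m$ be independent random walks with step distribution $\mu$, and let $\XX_n$ be the tuple of their positions at time $n$. Their images $Y_i(t)=\widehat{X_i(t)}$ are random walks in $\Gamma$ as in Section \ref{cones}. Put
$$f_r=f_{v_r(\XX_n)}\in\Z\Gamma,\qquad\omega_r=v_r(\YY_n)\in\Lambda\qquad(1\le r\le4).$$
By (\ref{first}) and (\ref{second}), it is enough to prove that for $r\ne r'$ and any $l,l'$, with high probability
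\begin{equation}\label{goal}
\beta\big((1-\omega_l)f_r,\ (1-\omega_{l'})f_{r'}\big)=0.
\end{equation}
A pair of points $\gamma\in\supp f_r$, $\gamma'\in\supp f_{r'}$ contributes to the left side the number
\begin{equation}\label{contrib}
f_r(\gamma)f_{r'}(\gamma')\sum_{\epsilon,\epsilon'\in\{0,1\}}(-1)^{\epsilon+\epsilon'}\,\psi\big(\gamma^{-1}\gamma'\,\omega_l^{-\epsilon}\omega_{l'}^{\epsilon'}\big).
\end{equation}
Call the pair a \textit{meeting} if $\gamma^{-1}\gamma'\in\Lambda$. Since $\psi$ vanishes outside $\Lambda$, only meetings can contribute. Fix $\varepsilon>0$.

Step 1: The supports. Let $E\subseteq\Gamma$ be the union of the supports of the $f_s$ with $s\in\supp\mu$. It is finite. Every point in the support of $f_{X_i(n)}$ has the form $Y_i(t)e$, with $0\le t<n$ and $e\in E$. By (\ref{chain}), the two points of a pair can be written as
\begin{equation}\label{points}
\gamma=p(\YY_n)\,Y_i(t)\,e,\qquad\gamma'=p'(\YY_n)\,Y_{i'}(t')\,e'.
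\end{equation}
Here $x_i$ is a letter of $v_r$ and $x_{i'}$ is a letter of $v_{r'}$, the words $p,p'$ lie in $\supp(\partial_iv_r)$ and $\supp(\partial_{i'}v_{r'})$ respectively, and $e,e'\in E$. The number of choices for $i,i',p,p',e,e'$ does not depend on $n$.

Step 2: Meetings happen early. Since $c\ge2$, the two points of a meeting have the same abelianization. With $h=p^{-1}p'$, this means that
\begin{equation}\label{meet}
\overline{Y_i(t)}-\overline{Y_{i'}(t')}=\overline{h(\YY_n)}+\overline{e'}-\overline e.
\end{equation}
The words $v_r$ and $v_{r'}$ have no common letters. By Lemma \ref{fox}, both $x_i$ and $x_{i'}$ have total exponent zero in $h$. So the right side of (\ref{meet}) is independent of the pair of walks $Y_i,Y_{i'}$. By symmetry of $\mu$, the left side is distributed as the induced walk in $\Z^d$ after $t+t'$ steps.

A symmetric walk whose steps generate $\Z^d$ is at any given point after $s$ steps with probability at most $C(1+s)^{-d/2}$, where $C$ depends only on the walk \cite[Section 7]{Spi}. Thus (\ref{meet}) has probability at most $C(1+t+t')^{-d/2}$. Since $d\ge8$, the sum of these numbers over all $t,t'\ge0$ converges. Hence there is a number $R$, independent of $n$, such that with probability at least $1-\varepsilon$ every expression (\ref{points}) of a meeting has $t+t'\le R$. On this event the elements $\tau=Y_i(t)e$ and $\tau'=Y_{i'}(t')e'$ belong to a finite set $T\subseteq\Gamma$ which does not depend on $n$.

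Step 3: The four colors agree. By Lemma \ref{escape} and Proposition \ref{coloring}(i), the following finitely many conditions hold simultaneously with high probability:
\begin{enumerate}
\item[(a)] $h(\YY_n)\notin TT^{-1}\Lambda$ for all $h\in D^{-1}D\smallsetminus\gamma_c(F)$;
\item[(b)] $\psi(a\,h(\YY_n))=\psi(a)$ for all $h\in W$ and all $a\in T^{-1}T\cap\Lambda$.
\end{enumerate}
Suppose that they hold together with the event of Step 2, and consider a meeting. Then $\gamma^{-1}\gamma'=\tau^{-1}h(\YY_n)\tau'\in\Lambda$, where $h=p^{-1}p'$. By (a), $h\in\gamma_c(F)$. Thus $h(\YY_n)$ is in $\Lambda$, and $\gamma^{-1}\gamma'=a\,h(\YY_n)$ with $a=\tau^{-1}\tau'\in T^{-1}T\cap\Lambda$.

The four words $hv_l^{-\epsilon}v_{l'}^{\epsilon'}$ belong to $W$. By (b), the four values of $\psi$ in (\ref{contrib}) are all equal to $\psi(a)$, and their alternating sum is zero. So no meeting contributes. We have proved that the probability of (\ref{goal}) has lower limit at least $1-\varepsilon$, and $\varepsilon$ was arbitrary.
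\end{proof}

\begin{prop}\label{notvirtual}
The word $w$ is not a law of any subgroup $H$ of finite index of $G$.
\end{prop}
\begin{proof}
Choose $M\ge1$ such that $g^M\in H$ for every $g\in G$. Let $\lambda=(0,1,1)^M$, so that $f_\lambda=M\in\Z\Gamma$. Let $u\in H$ be the value of $[v_1,v_2]$ at
$$g_1=\lambda t_1^M,\qquad g_i=t_i^M\quad(2\le i\le2c).$$
Then $\widehat u=1$. We claim that $f=f_u$ is not zero.

Write $[v_1,v_2]=[\ldots[[x_1,u_1],u_2],\ldots,u_s]$. The $u_j$ are outer commutator words of weight at most $c$ which do not involve $x_1$. The value of each $u_j$ at our tuple lies in $\Gamma$, and it is non-trivial because its leading term is a non-zero multiple of a Lie monomial in distinct generators. For $g\in G$ and $\gamma\in\Gamma$ we have $f_{[g,\gamma]}=(1-\widehat g\gamma\widehat g^{\,-1})f_g$. Hence $f$ is obtained from $M$ by multiplying successively on the left by elements $1-\theta$ with $1\ne\theta\in\Gamma$. Since $\theta$ has infinite order, a non-empty finite subset of $\Gamma$ cannot be invariant under $\theta$, so each of these multiplications is injective. This proves the claim.

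For $a\in\Lambda$ put $\sigma(a)=\sum_\gamma f(\gamma)f(\gamma a)$. The function $\sigma$ has finite support, and $\sigma(0)=\sum_\gamma f(\gamma)^2>0$. Take $j\ge M$ greater than the norm of every point in the support of $\sigma$, and let $A=A_j$ be as in Proposition \ref{coloring}(ii). Then $A$ is an $M$th power, so $A\in H$. The conjugate $u'=AuA^{-1}$ is a value of $[v_3,v_4]$ in $H$, and $f_{u'}=Af$. By the choice of $A$,
\begin{align*}
\beta(f,Af)&=\sum_{a\in\Lambda}\sigma(a)\,\psi(A+a)=\sigma(0),\\
\beta(Af,f)&=\sum_{a\in\Lambda}\sigma(a)\,\psi(-A+a)=0.
\end{align*}
By (\ref{second}), $[u,u']=(\sigma(0),0,1)$ is a non-trivial value of $w$ in $H$.
\end{proof}

\begin{coro}\label{derived}
Let $k\ge3$. There is a finitely generated torsion-free solvable group in which $\delta_k$ holds with probability one for every step distribution, and all of whose subgroups of finite index have derived length $k+1$.
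\end{coro}
\begin{proof}
Apply Theorem \ref{main} to $v=\delta_{k-2}$, which has weight $2^{k-2}\ge2$. Then $w=\delta_k$. Its values are central, so $G$ has derived length at most $k+1$. No subgroup of finite index has smaller derived length, by Proposition \ref{notvirtual}.
\end{proof}

\begin{obs}
The metabelian law would correspond to $c=1$. In that case (\ref{rank}) cannot hold and the cone of a letter is the whole space $L$. There is no room for the coloring, in agreement with Theorem \ref{metab}.
\end{obs}

\section{Residually finite groups and a remaining question}

No example like ours is residually finite. Indeed, if a word $w$ in $m$ letters is not a law of a residually finite group, then it is not a law of some finite quotient $K$. A lazy random walk equidistributes in $K$, so $\limsup P_n(w)\le1-|K|^{-m}$. By a theorem of P. Hall \cite{Hal2}, finitely generated abelian-by-nilpotent groups are residually finite. In these groups, then, every word which holds with probability one for a lazy walk is a law. Theorem \ref{main} shows that a central extension by $\Z$ is enough to lose this property.

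The groups of Corollary \ref{derived} exceed the expected derived length by exactly one. We do not know whether a finitely generated group in which $\delta_3$ holds with probability one must be solvable.

\end{document}
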